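\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[british]{babel}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hgt}{\mathrm{ht}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{co}[lemma]{Corollary}
\newtheorem{mth}{Main Result}
\newtheorem{theorem}{Theorem}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Codes from simply laced Lie Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the minimum distance of the code of every Grassmannian $G/P$ of
simply laced type over $\FF_q$, $q>2$, including all Grassmannians of types
$E_6$, $E_7$ and $E_8$. It equals $q^{\dim G/P}$, and it is attained only by the
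singular hyperplanes. The main tool is a Schwartz--Zippel inequality for flag
varieties, which we obtain from intersection numbers on a Deligne--Lusztig
variety.
\end{abstract}
\begin{keyword}
Lie Grassmannian \sep exceptional group \sep error correcting code \sep
singular hyperplane \sep Deligne--Lusztig variety.
\MSC[2010] 51E22 \sep 51E24 \sep 94B27 \sep 14M15
\end{keyword}
\end{frontmatter}

\section{Introduction}
This paper asks how many points of an embedded Lie Grassmannian can lie on a
hyperplane. Equivalently, it asks for the minimum distance of the associated
linear code. The question was answered by Nogin~\cite{N96} for projective
Grassmannians and was taken up by Cardinali and Giuzzi~\cite{CG13} for
orthogonal ones. We answer it for every node of every simply laced diagram,
provided that $q>2$.

Subsection~\ref{s:grass} describes the geometries, Subsection~\ref{s:codes}
reviews what is known about their codes, and Subsection~\ref{s:main} contains
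our results.

\subsection{Lie Grassmannians and their embeddings}\label{s:grass}
Let $G$ be a simply connected simple algebraic group, split over $\FF_q$, whose
Dynkin diagram $I$ has type $A_n$, $D_n$ or $E_n$. Nodes are numbered as
in~\cite{Bou}. Thus $E_n$ consists of the path $1,3,4,\dots,n$ and a node $2$
joined to $4$. The simple roots and the fundamental weights are $\alpha_i$ and
$\omega_i$, with $(\alpha_i,\alpha_i)=2$. We write $[i,j]$ for the path from $i$
to $j$, ends included, $d(i,j)$ for its number of edges, and
$[m]=(q^m-1)/(q-1)$.

For $J\subseteq I$ let $P_J\supseteq B$ be the standard parabolic subgroup whose
Levi factor has diagram $J$. The fibres of $\cB=G/B\to G/P_J$ over
$\FF_q$-rational points are the \emph{$J$-residues}; they are flag varieties of
type $J$. The $\emptyset$-residues are the \emph{chambers}, and the
$\{i\}$-residues, which are projective lines, are the \emph{$i$-panels}. A
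\emph{vertex of type $j$} is an $(I\setminus\{j\})$-residue.

For a dominant weight $\mu=\sum\mu_i\omega_i$ let $H^0(\mu)$ be the space of
regular functions $s$ on $G$, over $\overline{\FF}_q$, with $s(gb)=\mu(b)s(g)$
for $b\in B$. These are the sections of a line bundle on $\cB$ having degree
$\mu_i$ on each $i$-panel. If $V(\mu)$ is the Weyl module, with highest weight
vector $v^+$, then $f\mapsto(g\mapsto f(gv^+))$ identifies $V(\mu)^*$ with
$H^0(\mu)$. We refer to~\cite{Jan} for these modules.

Fix a node $k$, and let $\Phi_k$ be the set of positive roots involving
$\alpha_k$. The \emph{Lie Grassmannian} $X_k=G/P_{I\setminus\{k\}}$ has dimension
$D=|\Phi_k|$. By~\cite{Mac}, its number of rational points is
\begin{equation}\label{e:N}
N=\prod_{\beta\in\Phi_k}\frac{q^{\hgt\,\beta+1}-1}{q^{\hgt\,\beta}-1},
\end{equation}
where $\hgt$ is the height. The \emph{Weyl embedding} maps $X_k$ onto the orbit
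of $\langle v^+\rangle$ in $\PG(V(\omega_k))$.

Let $f_0\in V(\omega_k)^*$ take the value $1$ on $v^+$ and vanish on all other
weight spaces. It is non-zero precisely on a big cell of $X_k$, which has $q^D$
rational points. The non-zero $\FF_q$-multiples of the $G(\FF_q)$-translates of
$f_0$ are called \emph{singular}, and so are their hyperplanes. A singular
hyperplane cuts out a Schubert divisor, that is, the set of points not opposite
a given vertex.

\subsection{Projective systems and codes}\label{s:codes}
Evaluating the $\FF_q$-rational elements $f\in V(\omega_k)^*$ at representatives
of the rational points of $X_k$ gives a linear code $\cC(I,k)$; see~\cite{TVN}.
We call such an $f$ a \emph{word}. Its weight $\wt(f)$ is the number of rational
points of $X_k$ off the hyperplane $\ker f$. The codes $\cC(A_n,k)$ are the
Grassmann codes, for which the following holds.

\begin{theorem}[\cite{N96}]\label{t:nogin}
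The code $\cC(A_n,k)$ has minimum distance $q^D$, where $D=k(n+1-k)$. Its words
of minimum weight are the singular ones.
\end{theorem}

For parabolic quadrics, \cite{CG13} gives a lower bound on the minimum distance
of the orthogonal Grassmann codes, and exact values for the dual polar spaces of
rank $2$ and $3$. The case $k=2$ was settled in~\cite{CGKP,CG18}. The recent
paper~\cite{HW} treats $k=2$ for all three types of quadrics in odd
characteristic, together with the first higher weights. Further polar cases are
in~\cite{CG16,GPRS}, and \cite{CG25} has a survey.

Codes from other flag varieties were considered by Rodier~\cite{Rod}. For the
exceptional types, the hyperplanes can be listed up to equivalence only when the
module is small. This is out of the question in general: for $E_8$ and $k=4$ the
module has dimension almost $7\cdot10^9$.

\subsection{Organisation of the paper and main results}\label{s:main}
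Our main theorem is proved in Section~\ref{s:dist}.

\begin{mth}\label{main1}
Let $I$ be of type $A_n$, $D_n$ or $E_n$, let $k\in I$ and suppose $q>2$. The
code $\cC(I,k)$ has length $N$ as in \eqref{e:N}, and its dimension and minimum
distance are
\[ K=\dim V(\omega_k),\qquad d=q^{D}. \]
The words of minimum weight are exactly the $(q-1)N$ singular words.
\end{mth}

Table~\ref{tab} lists the exceptional cases. We do not settle $q=2$, where our
estimates are too weak. The hypothesis on the diagram cannot be dropped: the
code of the lines of $Q(4,q)$ has $D=3$ and minimum distance $q^3-q^2$,
by~\cite{CG13}.

\begin{table}[h]
\[
\begin{array}{c|rl|rl|rl}
 &\multicolumn{2}{c|}{E_6}&\multicolumn{2}{c|}{E_7}&\multicolumn{2}{c}{E_8}\\
k&K&d&K&d&K&d\\ \hline
1&27&q^{16}&133&q^{33}&3875&q^{78}\\
2&78&q^{21}&912&q^{42}&147250&q^{92}\\
3&351&q^{25}&8645&q^{47}&6696000&q^{98}\\
4&2925&q^{29}&365750&q^{53}&6899079264&q^{106}\\
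5&351&q^{25}&27664&q^{50}&146325270&q^{104}\\
6&27&q^{16}&1539&q^{42}&2450240&q^{97}\\
7& & &56&q^{27}&30380&q^{83}\\
8& & & & &248&q^{57}
\end{array}
\]
\caption{Parameters of $\cC(E_n,k)$ for $q>2$}\label{tab}
\end{table}

Call a vertex \emph{null} for a section $s$ if $s$ vanishes identically on it.
For $J\subseteq I$, with adjacency matrix $\mathsf A_J$, put
\[ c(J)=\det\bigl((q+1)\mathrm{Id}-\sqrt q\,\mathsf A_J\bigr),\qquad
\zeta_{ij}=\frac{c(I\setminus[i,j])}{c(I)}, \]
where $c(\emptyset)=1$. Section~\ref{s:null} is devoted to the following
inequality, valid for all $q$.

\begin{mth}\label{main2}
Let $0\neq s\in H^0(\mu)$, where $0\leq\mu_i<q$ for all $i$, and let $j\in I$.
The proportion of vertices of type $j$ which are null for $s$ is at most
$\sum_i\mu_i\zeta_{ij}$.
\end{mth}

For $\PG(n,q)$ this is the classical bound $m[n]$ on the number of points of a
hypersurface of degree $m$. The proof counts zeroes with multiplicities, in the
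spirit of~\cite{DKSS}, on a Deligne--Lusztig variety. Intersection theory was
used by Hansen~\cite{Han} to bound the parameters of codes defined on such
varieties; here the variety is only auxiliary.

In Section~\ref{s:symp} we show that every non-zero word which is not singular
has a non-zero quadratic covariant of a specific kind. In Section~\ref{s:dist}
we apply Main Result~\ref{main2} both to the word and to this covariant.
Section~\ref{s:cons} records two consequences.

\section{Null vertices of a section}\label{s:null}
The first lemma is known; see~\cite{Wong}. It shows in particular that
$K=\dim V(\omega_k)$.

\begin{lemma}\label{l:inj}
If $0\leq\mu_i<q$ for all $i$, then every non-zero $s\in H^0(\mu)$ is non-zero
at some chamber.
\end{lemma}
\begin{proof}
Put $\rho=\sum\omega_i$. After multiplying by a non-zero section of weight
$(q-1)\rho-\mu$, we may assume $\mu=(q-1)\rho$. Then $H^0(\mu)$ is the Steinberg
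module, which is irreducible for $G(\FF_q)$; see~\cite{St}. The sections
vanishing at all chambers form a proper submodule.
\qed\end{proof}

\subsection{A matrix attached to the diagram}
Choose a total order on $I$. Define a matrix $C=(C_{il})_{i,l\in I}$ by
\[ C_{il}=\begin{cases}
q+1&\text{if $l=i$,}\\
-1&\text{if $l$ is adjacent to $i$ and precedes it,}\\
-q&\text{if $l$ is adjacent to $i$ and follows it,}\\
0&\text{otherwise.}\end{cases} \]
As $I$ is a tree, the principal submatrix $C_J$ is diagonally conjugate to
$(q+1)\mathrm{Id}-\sqrt q\,\mathsf A_J$. The eigenvalues of $\mathsf A_J$ are
smaller than $2$, so $\det C_J=c(J)>0$. If $i$ and $j$ lie in the same component
of $J$, Cramer's rule gives
\begin{equation}\label{e:inv}
(C_J^{-1})_{ji}=q^{u}\,c(J\setminus[i,j])/c(J),
\end{equation}
where $u$ counts the steps of the path from $j$ to $i$ which lead to a later
node. The other entries are zero. Hence $C_J^{-1}$ is non-negative.

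The function $c$ is multiplicative over components, and expansion at an end
node gives
\begin{equation}\label{e:c}
\begin{gathered}
c(A_n)=[n+1],\qquad c(D_n)=[2](q^{n-1}+1),\\
c(E_n)=[2][n]-q[3][n-3].
\end{gathered}
\end{equation}

\subsection{The Deligne--Lusztig variety}
Let $i_1,\dots,i_n$ be the nodes in the chosen order, and let $F$ be the
Frobenius morphism of $\cB$. Consider the variety $Y$ of all
$(B_0,\dots,B_n)\in\cB^{n+1}$ such that $B_n=FB_0$ and, for each $t$, the points
$B_{t-1}$ and $B_t$ have the same image in $G/P_{\{i_t\}}$. Let
$D_{i_t}\subset Y$ be the subscheme $B_{t-1}=B_t$. By~\cite[Lemma~9.11]{DL}, $Y$
is smooth and projective of dimension $n$, and the $D_l$ are smooth divisors
with normal crossings.

The image of $B_t$ in $X_l$ can change only at the step with $i_t=l$. So a point
of $Y$ lies in $D_l$ if and only if the image of $B_0$ in $X_l$ is rational.
Consequently, for a $J$-residue $R$, the locus $B_0\in R$ is open and closed in
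the smooth variety $\bigcap_{l\notin J}D_l$. If $R$ is a chamber, this locus is a
point. If $R$ is an $i$-panel, it is a copy of $R$, formed by the sequences
\begin{equation}\label{e:panel}
(B_0,\dots,B_0,FB_0,\dots,FB_0),\qquad B_0\in R,
\end{equation}
where the change occurs at the step belonging to $i$.

We thus regard chambers and panels as lying on $Y$. Any two chambers of a
residue $R$ are joined by a chain of panels in $R$. So they all belong to one
connected component of the locus $B_0\in R$, which we call $Y_R$. It is smooth
and irreducible of dimension $|J|$.

\begin{lemma}\label{l:int}
The line bundle $\cO(D_l)$ has degree $C_{il}$ on every $i$-panel.
\end{lemma}
\begin{proof}
The divisor $D_i$ meets an $i$-panel transversally in its $q+1$ chambers.
Suppose $l=i_t\neq i$. The divisor $D_l$ is the pull-back of the diagonal of
$\cB\times_{G/P_{\{l\}}}\cB$. The normal bundle of this diagonal is the relative
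tangent bundle of $\cB\to G/P_{\{l\}}$, which has degree $(\alpha_l,\alpha_i)$ on
an $i$-panel of $\cB$. By \eqref{e:panel}, the map $B_t$ acts on our panel as the
identity if $l$ precedes $i$, and as $F$ otherwise. On a panel, $F$ has degree
$q$.
\qed\end{proof}

\begin{theo}\label{t:mult}
Let $R$ be a $J$-residue, $J\neq\emptyset$. Let $\cL$ be a line bundle on $Y_R$
having degree $\mu_i$ on every $i$-panel of $R$, for $i\in J$, and let $s\neq0$
be a section of $\cL$. For $j\in J$, let $\overline m_j$ be the average order of
vanishing of $s$ along the divisors $Y_S$, where $S\subset R$ runs over the
residues of type $J\setminus\{j\}$. Then, componentwise,
\[ \overline m\leq C_J^{-1}\mu . \]
\end{theo}
\begin{proof}
We use induction on $|J|$. For $|J|=1$ the claim says that $s$ has at most
$\mu_j$ zeroes on a projective line.

Let $|J|\geq2$ and fix $l\in J$. Put $J'=J\setminus\{l\}$, and let a prime denote
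restriction of a vector to $J'$. Write $m(S)$ for the order of $s$ along $Y_S$.
For a $J'$-residue $S\subset R$, the section $s$ induces a non-zero section $s_S$
of $\cL(-m(S)Y_S)$ on $Y_S$. By Lemma~\ref{l:int}, this bundle has degree
$\mu_i-m(S)C_{il}$ on the $i$-panels of $S$.

Let $j\in J'$, and let $T\subset R$ be a $(J\setminus\{j\})$-residue sharing a
chamber with $S$. Then $Y_S$ and $Y_T$ meet transversally along $Y_{S\cap T}$.
Locally, $s$ is divisible by the product of their equations raised to the powers
$m(S)$ and $m(T)$. So $s_S$ has order at least $m(T)$ along $Y_{S\cap T}$.
Applying the inductive hypothesis to each $s_S$ and averaging over $S$, we get
\[ \overline m'\leq C_{J'}^{-1}\bigl(\mu'-\overline m_l\,C_{\bullet l}'\bigr), \]
where $C_{\bullet l}$ is column $l$ of $C$.

Put $M=C_J^{-1}$. The vector $M\mu$ satisfies the same relation with equality,
and $-C_{J'}^{-1}C_{\bullet l}'=M_{\bullet l}'/M_{ll}$. Hence
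$w=\overline m-M\mu$ satisfies
\[ w_j\leq\frac{M_{jl}}{M_{ll}}\,w_l\qquad\text{for all }j\neq l. \]
Using this for $(j,l)$ and for $(l,j)$ gives
$(M_{jj}M_{ll}-M_{jl}M_{lj})w_j\leq0$. By Jacobi's identity the first factor is
$c(J\setminus\{j,l\})/c(J)>0$. Therefore $w_j\leq0$.
\qed\end{proof}

We can now deduce Main Result~\ref{main2}. Order the nodes so that their
distance from $j$ is non-increasing. Then $(C^{-1})_{ji}=\zeta_{ij}$ by
\eqref{e:inv}. Pull $s$ back to $Y_{\cB}$ along the map $B_0$. By
Lemma~\ref{l:inj} the pull-back is non-zero, and it vanishes along $Y_S$ for each
null vertex $S$. So the proportion of null vertices of type $j$ is at most
$\overline m_j\leq\sum_i\mu_i\zeta_{ij}$.

\section{Symps and singular hyperplanes}\label{s:symp}
\subsection{Quadratic covariants}
Write $V=V(\omega_k)$. A \emph{symp type} is a subdiagram $\sigma\subseteq I$ of
type $D_m$, $m\geq3$, having $k$ as its node $1$. For $m=3$ this means a path
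with three nodes and with $k$ in the middle. The nodes $m-1$ and $m$ of $D_m$
are the \emph{tips} of $\sigma$; for $m=3$ they are the two ends of the path. The
$\sigma$-residues map onto hyperbolic quadrics in $X_k$, the \emph{symps}.

Let $\theta_\sigma$ be the sum of the simple roots of $\sigma$, taken with
coefficient $1$ at the tips and $2$ elsewhere. The weight spaces of $V$ with
weights in $\omega_k-\sum_{i\in\sigma}\mathbb N\alpha_i$ add up to a
$P_\sigma$-submodule $V_\sigma$. It is the natural $2m$-dimensional module for
the Levi factor, and its lowest weight is $\omega_k-\theta_\sigma$. Let
$Q_\sigma$ be the hyperbolic quadratic form on $V_\sigma^*$ preserved up to
scalars by $P_\sigma$. For $f\in V^*$ define
\[ \Theta_\sigma f\colon g\longmapsto Q_\sigma\bigl((g^{-1}f)|_{V_\sigma}\bigr). \]
Then $\Theta_\sigma f\in H^0(\mu^\sigma)$, where
$\mu^\sigma=2\omega_k-\theta_\sigma$. Explicitly,
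\begin{equation}\label{e:mu}
\mu^\sigma_i=\begin{cases}
1&\text{if $i\notin\sigma$ is adjacent to a tip of $\sigma$,}\\
2&\text{if $i\notin\sigma$ is adjacent to another node of $\sigma$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
The construction commutes with restriction to $J$-residues, for connected
$J\supseteq\sigma$.

\begin{lemma}\label{l:tip}
Let $j$ be a tip of $\sigma$. A vertex of type $j$ which is null for $f$ is null
for $\Theta_\sigma f$.
\end{lemma}
\begin{proof}
Let $gB$ be any geometric point of the vertex. Then $g^{-1}f$ vanishes on the
span of $P_{\sigma\setminus\{j\}}v^+$, which is a maximal totally singular
subspace of $V_\sigma$. The annihilator of such a subspace is totally singular
for $Q_\sigma$.
\qed\end{proof}

\subsection{A characterisation of the singular words}
In characteristic $0$, a highest weight orbit is an intersection of quadrics by
a theorem of Kostant; see~\cite{Li}. We need to know that the quadrics coming
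from symps are enough, in any characteristic.

\begin{theo}\label{t:sing}
If $f$ is a non-zero word and $\Theta_\sigma f=0$ for every symp type $\sigma$,
then $f$ is singular.
\end{theo}
\begin{proof}
Work over $\overline{\FF}_q$. The equations $\Theta_\sigma f=0$ define a
$G$-stable cone $\cV\subseteq V^*$. It contains $f_0$: the functional $f_0$ is
fixed by the opposite unipotent subgroup $U^-$, so $\Theta_\sigma f_0$ vanishes
on $U^-B$. As $U^-v^+$ spans $V$, the multiples of $f_0$ are the only vectors
fixed by $U^-$. By Borel's fixed point theorem, every irreducible component of
$\cV$ contains the cone over the orbit of $\langle f_0\rangle$, which has
dimension $D+1$.

We shall prove that the tangent space $W'$ of $\cV$ at $f_0$ has dimension
$D+1$. Then $\cV$ is the cone over that orbit. The theorem follows, since
$G(\FF_q)$ is transitive on the rational points of the orbit.

Say that a vector of weight $-\omega_k+\xi$ has \emph{degree} $\xi$. Take a
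Chevalley basis with root vectors $e_\beta$, and put $y_i=e_{-\alpha_i}$. Define
$t_0=f_0$ and $t_\beta=e_\beta f_0$ for $\beta\in\Phi_k$. Then
\[ y_it_\beta=\pm t_{\beta-\alpha_i}\ \text{ if }\
\beta-\alpha_i\in\Phi_k\cup\{0\},\qquad y_it_\beta=0\ \text{ otherwise}. \]
Every $\beta\in\Phi_k$ can be lowered to $\alpha_k$ inside $\Phi_k$ by
subtracting simple roots, so all the $t_\beta$ are non-zero. Together with $t_0$
they form a basis of $W=\mathrm{Lie}(G)f_0\subseteq W'$. Both $W$ and $W'$ are
modules for the parabolic subgroup stabilising $\langle f_0\rangle$.

Suppose $W'\neq W$. Choose $z\in W'\setminus W$, of some degree $\xi$, whose
class is fixed by $U^-$. Then $y_i^{(m)}z\in W$ for all divided powers with
$m\geq1$. The class of $z$ is a lowest weight vector for the Levi factor, so
\begin{equation}\label{e:anti}
(\xi,\alpha_i)\leq0\qquad\text{for }i\neq k.
\end{equation}
If $y_i^{(m)}z\neq0$ with $m\geq1$, then $\xi-m\alpha_i\in\Phi_k\cup\{0\}$,
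whence $(\xi,\alpha_i)\geq2m-1>0$. So this can only happen for $i=k$. It does
happen, because $z$ is not fixed by $U^-$. Take $m\geq1$ maximal with
$y_k^{(m)}z\neq0$, and scale $z$ so that $y_k^{(m)}z=t_\beta$.

We have $\beta\neq0$, since the only non-zero vectors of degree $m\alpha_k$ are
the multiples of $t_{\alpha_k}$. Maximality gives $y_kt_\beta=0$, so
$\beta\neq\alpha_k$, and there is $j\neq k$ with
$\beta'=\beta-\alpha_j\in\Phi_k$. Since $y_jz=0$,
\[ \pm t_{\beta'}=y_jy_k^{(m)}z=y_k^{(m-1)}[y_j,y_k]z. \]
Thus $j$ is adjacent to $k$, and $[y_j,y_k]z$ is a non-zero vector of $W$. Its
degree $\beta'+(m-1)\alpha_k$ must be a root. On the other hand,
$(\beta',\alpha_j)=-1$ and $(\beta',\alpha_j+\alpha_k)\geq-1$, so
$(\beta',\alpha_k)\geq0$. This forces $m=1$ and $\xi=\beta+\alpha_k$.

The Serre relation $y_ky_jy_k=y_k^{(2)}y_j+y_jy_k^{(2)}$ now gives
$y_kt_{\beta'}=0$. That is, $\beta'-\alpha_k\notin\Phi_k\cup\{0\}$. Two cases
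remain.
\begin{enumerate}[(1)]
\item $(\beta',\alpha_k)=0$. Then $(\beta,\alpha_k)=-1$ and $\xi\in\Phi_k$. For a
suitable sign, $z\pm t_\xi$ is killed by all $y_i^{(m)}$ with $m\geq1$. So it is
a multiple of $f_0$, against $z\notin W$.
\item $(\beta',\alpha_k)=1$. Then $\beta'-\alpha_k$ is a root outside $\Phi_k$,
and $(\beta,\alpha_k)=0$. Writing $\xi=\sum\xi_i\alpha_i$, we have $\xi_k=2$,
$(\xi,\alpha_k)=2$ and
\[ 4=(\xi,\xi)=4+\sum_{i\neq k}\xi_i(\xi,\alpha_i). \]
Let $\sigma$ be the support of $\xi$, which is connected. By \eqref{e:anti},
$(\xi,\alpha_i)=0$ for $i\in\sigma\setminus\{k\}$. So $\xi/2$ is the fundamental
weight of $\sigma$ at $k$, and it has squared length $1$. The squared lengths of
fundamental weights are $i(r+1-i)/(r+1)$ in $A_r$, they are $1,\dots,r-2$ and
$r/4$ in $D_r$, and they exceed $1$ in $E_r$. Hence $\sigma$ is a symp type and
$\xi=\theta_\sigma$.

The quadratic form $f\mapsto Q_\sigma(f|_{V_\sigma})$ vanishes on $\cV$. Its
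differential at $f_0$ is evaluation at a lowest weight vector of $V_\sigma$. The
weight $\omega_k-\theta_\sigma$ has multiplicity $1$, so this differential does
not vanish on $z$. This contradicts $z\in W'$.\qed
\end{enumerate}
\end{proof}

\section{The minimum distance}\label{s:dist}
\subsection{General case}
From now on $q\geq3$ and $x=1/q$. We prove Main Result~\ref{main1} by induction
on the rank, type $A_n$ being Theorem~\ref{t:nogin}. So we assume the result for
all proper connected subdiagrams of $I$.

For a word $f$ put $\delta(f)=\wt(f)/q^D$. For a symp type $\sigma$ put
\[ \gamma_\sigma(I)=\min\{\delta(f)-1 : f\text{ a word with }\Theta_\sigma f\neq0\}. \]
By Theorem~\ref{t:sing}, it is enough to show that $\gamma_\sigma(I)>0$ for all
$\sigma$.

Let $j\neq k$ be an end node of $I$, and write $I'=I\setminus\{j\}$. Define
\begin{equation}\label{e:def}
\nu=\prod_{\beta\in\Phi_k\cap\Phi_j}\frac{1-x^{\hgt\,\beta}}{1-x^{\hgt\,\beta+1}},
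\qquad \tau=\sum_{i}\mu_i^\sigma\zeta_{ij},\qquad
\varepsilon=\zeta_{kj}-(1-\nu).
\end{equation}
All factors of $\nu$ are smaller than $1$. The set $\Phi_k\cap\Phi_j$ contains a
root of each height from $d(k,j)+1$ to $h-1$, where $h$ is the Coxeter number.
Keeping only those factors, we obtain
\begin{equation}\label{e:nu}
1-\nu\geq x^{d(k,j)+1}-x^h .
\end{equation}

The next lemma combines the usual double count over residues, as
in~\cite{N96,CGKP}, with Main Result~\ref{main2}.

\begin{lemma}\label{l:step}
\
\begin{enumerate}[(1)]
\item If $j$ is a tip of $\sigma$, then $1+\gamma_\sigma(I)\geq(1-\tau)/\nu$.
\item If $j\notin\sigma$, then
$\gamma_\sigma(I)\geq(1-\tau)\gamma_\sigma(I')-\varepsilon$, provided that the
right-hand side is non-negative.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a word with $\Theta_\sigma f\neq0$. Its restriction $f_S$ to a vertex
$S$ of type $j$ is a word of $\cC(I',k)$. The proportion of chambers where
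$f\neq0$ is $\delta(f)q^D/N$, and it is the average of the corresponding
proportions for the $f_S$. By \eqref{e:N}, this says that $\nu\,\delta(f)$ is the
average of $\delta(f_S)$ over all $S$. By induction, $\delta(f_S)\geq1$ unless
$S$ is null for $f$.

Since $\mu_i^\sigma\leq2<q$, Main Result~\ref{main2} applies to $f$ and to
$\Theta_\sigma f$. The proportion of null vertices of type $j$ is at most
$\zeta_{kj}$ for the former and at most $\tau$ for the latter.

Part (1) now follows from Lemma~\ref{l:tip}. In Part (2), we have
$\delta(f_S)\geq1+\gamma_\sigma(I')$ whenever $S$ is not null for
$\Theta_\sigma f$. Hence
\[ \nu\,\delta(f)\geq1-\zeta_{kj}+(1-\tau)\gamma_\sigma(I')
=\nu-\varepsilon+(1-\tau)\gamma_\sigma(I'), \]
and $\nu\leq1$.
\qed\end{proof}

We shall often apply Part (2) along a chain $I_0\subset I_1\subset\cdots$, adding
one node at a time. Suppose that step $t$ has $\tau\leq\frac{10}{9}x^t$ and
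$\varepsilon\leq\varepsilon_t$, with $\varepsilon_t\geq0$. Since
\[ \prod_{t\geq1}\Bigl(1-\frac{10}{9}x^t\Bigr)\geq
\frac{17}{27}\Bigl(1-\frac{10}{9}\cdot\frac16\Bigr)>0.51, \]
we get, whenever the right-hand side is positive,
\begin{equation}\label{e:iter}
\gamma_\sigma(I_r)\geq0.51\,\gamma_\sigma(I_0)-\sum_{t=1}^r\varepsilon_t .
\end{equation}

In types $D_n$ and $E_n$ we denote the branch node by $b$ and put
\[ a=d(k,b)+2 . \]

\subsection{Grassmannians of type $D_n$}
By \eqref{e:c}, for $i\leq n-2$ we have
\[ \zeta_{i1}=\frac{q^{n-i-1}+1}{q^{n-1}+1},\qquad
\zeta_{in}=\frac{[i]}{q^{n-1}+1},\qquad
\zeta_{n-1,1}=\zeta_{n1}=\frac1{q^{n-1}+1}. \]
The number $\nu$ is the ratio of the values of $q^D/N$ for $I$ and for $I'$. The
familiar counts of totally singular subspaces therefore give the following.
\begin{itemize}
\item For $k\leq n-2$ and $j=n$, we have $1/\nu=\prod_{i=n-k}^{n-1}(1+x^i)$.
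\item For $2\leq k\leq n-2$ and $j=1$, we have
\begin{equation}\label{e:nuD}
\nu=\frac{q^{2n-k-1}[k]}{[n](q^{n-1}+1)},\qquad \varepsilon=x^n\nu\leq x^n .
\end{equation}
\item For $k\geq n-1$ and $j=1$, we have $1/\nu=1+x^{n-1}$ and $\varepsilon=0$.
\end{itemize}

\begin{theo}\label{t:D}
Let $I=D_n$, $n\geq4$, and let $\sigma$ be a symp type.
\begin{enumerate}[(1)]
\item If $k=b$, then $\gamma_\sigma(I)\geq x^2/4$.
\item If $k\neq b$, then $\gamma_\sigma(I)\geq0.38\,x^a$.
\item If $k\neq b$ and $n=5$, then $\gamma_\sigma(I)\geq0.6\,x^a$.
\end{enumerate}
\end{theo}
\begin{proof}
Up to interchanging the nodes $n-1$ and $n$, there are three cases.

\emph{Case (i): $k\leq n-2$ and $\sigma=\{k,\dots,n\}$.} Here $a=n-k$ and
$\mu^\sigma=2\omega_{k-1}$, where $\omega_0=0$. Take $j=n$. Put $y=x^a\leq1/9$
and $u=x^{a+1}+\dots+x^{n-1}\leq y/2$. Then $\tau\leq2u$ and
$1/\nu\geq(1+y)(1+u)$. By Lemma~\ref{l:step}(1),
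\[ 1+\gamma_\sigma(I)\geq(1-2u)(1+u)(1+y)\geq(1-y^2)(1+y/2)\geq1+0.38\,y . \]
For $k=2$ we have $u\leq y/3$, and the same estimate gives
$\gamma_\sigma(I)\geq0.6\,y$. For $k=1$ we have $u=0$ and
$\gamma_\sigma(I)\geq y$.

\emph{Case (ii): $2\leq k\leq n-2$ and $\sigma=\{k-1,k,k+1\}$.} We first show
that $\gamma_\sigma(I)\geq0.6\,x^2$ when $k=2$. For $n=4$ this follows from
Case~(i) by triality. For $n\geq5$ take the tip $j=1$. Then
$\tau=(q^{n-5}+1)/(q^{n-1}+1)\leq2x^4$. By Lemma~\ref{l:step}(1) and
\eqref{e:nu},
\[ \gamma_\sigma(I)\geq1-\tau-\nu\geq x^2-2x^4-x^8\geq0.6\,x^2 . \]

For larger $k$, start from $I_0=\{k-1,\dots,n\}$ and add the nodes
$k-2,\dots,1$. At step $t$ the diagram is $D_r$ with $r\geq t+4$. In its own
numbering, $j=1$ and $\mu^\sigma$ is the sum of $\omega_t$ and of one among
$2\omega_r$, $\omega_{r-1}+\omega_r$ and $\omega_{t+4}$, according as $r=t+4$,
$r=t+5$ or $r\geq t+6$. In each case $\tau\leq x^t(1+3x^3)\leq\frac{10}{9}x^t$.
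Also $\varepsilon\leq x^{t+4}$, by \eqref{e:nuD}. So \eqref{e:iter} gives
\[ \gamma_\sigma(I)\geq0.306\,x^2-\frac{x^5}{1-x}\geq
\Bigl(0.306-\frac1{18}\Bigr)x^2>\frac{x^2}4 . \]
If $k\neq b$, then $a\geq3$ and $x^2/4\geq0.75\,x^a$.

\emph{Case (iii): $k=n$ and $\sigma=\{n-3,\dots,n\}$.} Here $a=3$. By triality
and Case~(i), $\gamma_\sigma(\sigma)\geq x^3$. Add the remaining nodes one at a
time. Step $t$ has $\tau=(q^3+1)/(q^{t+3}+1)\leq\frac{10}{9}x^t$ and
$\varepsilon=0$. Hence $\gamma_\sigma(I)\geq0.51\,x^3$. For $n=5$ there is a
single step, and $\gamma_\sigma(I)\geq\frac{17}{27}x^3$.
\qed\end{proof}

Theorem~\ref{t:D} gives Main Result~\ref{main1} in type $D_n$.

\subsection{Grassmannians of type $E_n$}
Let $I=E_n$ with $6\leq n\leq8$. From \eqref{e:c} and $[n-3]\leq x^3[n]$ we get
\begin{equation}\label{e:cE}
c(E_n)\geq q[n]/\kappa,\qquad\text{where }\ \kappa=\frac1{1-x^2-x^3}\leq\frac{27}{23}.
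\end{equation}

\subsubsection{The nodes $k\geq4$}
\begin{theo}\label{t:E1}
If $k\geq4$, then $\gamma_\sigma(E_n)\geq0.02\,x^a$ for every symp type $\sigma$.
\end{theo}
\begin{proof}
Take $j=1$. Then $I'$ has type $D_{n-1}$ and contains every symp type, and
$a=k-2=d(k,1)$. The value of $c(I\setminus[i,1])$ is $[2](q^{n-2}+1)\leq[n]$ for
$i=1$, it is $[n-3]$ for $i=2$, $[n-1]$ for $i=3$, and $[2][n-i+1]$ for $i\geq4$.
By \eqref{e:cE},
\[ \zeta_{11}\leq\kappa x,\quad \zeta_{21}\leq\kappa x^4,\quad
\zeta_{31}\leq\kappa x^2,\quad
\zeta_{i1}\leq\kappa(1+x)x^{i-1}\ \ (i\geq4). \]
The symp types and their weights \eqref{e:mu} are as follows, with $\omega_i=0$
for $i>n$.
\[
\begin{array}{l|l|l}
k&\sigma&\mu^\sigma\\ \hline
k\geq4&\{2,3,\dots,k\}&\omega_1+2\omega_{k+1}\\
k=4&\{3,4,5\}&\omega_1+2\omega_2+\omega_6\\
k=4&\{2,4,5\}&2\omega_3+\omega_6\\
k=5&\{4,5,6\}&\omega_2+\omega_3+\omega_7\\
6\leq k<n&\{k-1,k,k+1\}&\omega_{k-2}+\omega_{k+2}
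\end{array}
\]
In every row $\tau\leq\kappa\bigl(x+2(1+x)x^4\bigr)\leq89/207<0.43$. So
Lemma~\ref{l:step}(2) applies with
\[ (1-\tau)\gamma_\sigma(I')\geq0.57\,\gamma_\sigma(D_{n-1}). \]
Since $h\geq a+8$, inequality \eqref{e:nu} gives
\[ \varepsilon\leq\bigl(\kappa(1+x)-1\bigr)x^{a+1}+x^{a+8}. \]
This is at most $0.19\,x^a$ for all $q\geq3$, and at most $0.09\,x^a$ for
$q\geq4$.

If $k\geq5$, Theorem~\ref{t:D}(2) yields
$\gamma_\sigma(E_n)\geq(0.57\cdot0.38-0.19)x^a>0.02\,x^a$.

If $k=4$, then $a=2$, and Theorem~\ref{t:D}(1) gives
$0.57\,\gamma_\sigma(D_{n-1})\geq0.1425\,x^2$. It remains to check that
$\varepsilon\leq0.12\,x^2$, and only $q=3$ needs attention. In the product $\nu$,
keep just the roots supported on $\{1,\dots,5\}$. This is a diagram $D_5$, in
which $j$ and $k$ are the nodes $1$ and $3$. By \eqref{e:nuD},
$1-\nu\geq445/9922$. As $\zeta_{41}\leq4/69$, we get
$\varepsilon<0.0132<0.12\,x^2$.
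\qed\end{proof}

\subsubsection{The nodes $k\leq3$}
\begin{theo}\label{t:E2}
If $k\leq3$, then $\gamma_\sigma(E_n)\geq0.1\,x^a$ for every symp type $\sigma$.
\end{theo}
\begin{proof}
The possibilities are now the following.
\[
\begin{array}{c|c|l|l}
k&a&\sigma&\mu^\sigma\\ \hline
1&4&\{1,2,3,4,5\}&\omega_6\\
2&3&\{2,3,4,5\}&\omega_1+\omega_6\\
3&3&\{2,3,4,5\}&2\omega_1+\omega_6\\
3&3&\{1,3,4\}&\omega_2+\omega_5
\end{array}
\]
Each $\sigma$ lies in $I_0=\{1,\dots,5\}$, of type $D_5$. By
Theorem~\ref{t:D}(3), $\gamma_\sigma(I_0)\geq0.6\,x^a$.

Add the nodes $6,\dots,n$ in turn. Step $t$ has diagram $E_r$ and $j=r$, where
$r=t+5$. Note that $d(k,r)+1=a+t$ and $h\geq a+t+7$. By \eqref{e:cE},
\[ c(E_r)\geq[2]q^{r-1}(1+x^2+x^4)(1-x^2-x^3)\geq0.95\,[2]q^{r-1}. \]
For $i=1,2,3,5,6$ the value of $c(E_r\setminus[i,r])$ is, respectively,
\[ [2],\qquad[3],\qquad[2]^2,\qquad[5],\qquad[2](q^4+1). \]
In every row of the table it follows that
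\[ \tau\leq\frac{q^4+3}{0.95\,q^{r-1}}\leq\frac{10}{9}x^t,\qquad
\zeta_{kr}\leq\frac{1+x}{0.95}\,x^{a+t}. \]
By \eqref{e:nu}, $\varepsilon\leq0.41\,x^{a+t}$. So \eqref{e:iter} gives
$\gamma_\sigma(E_n)\geq(0.306-0.205)x^a$.
\qed\end{proof}

Theorems~\ref{t:E1} and~\ref{t:E2} give Main Result~\ref{main1} in types $E_6$,
$E_7$ and $E_8$, and complete its proof.

\section{Other embeddings and higher weights}\label{s:cons}
Any subcode of $\cC(I,k)$ containing a singular word has minimum distance $q^D$.
This applies to the embedding of $X_k$ in the irreducible quotient of
$V(\omega_k)$. It also applies to the Pl\"ucker embedding of the totally singular
$k$-spaces of $Q^+(2n-1,q)$ for $k\leq n-2$, where $D=k(4n-3k-1)/2$.

The $r$-th higher weight $d_r$ of a code is the least size of the support of an
$r$-dimensional subcode. The following was proved in~\cite{N96} for type $A_n$.

\begin{co}
Let $q>2$, and suppose that $I$ contains a path with $r-1$ nodes having $k$ as an
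end. Then the $r$-th higher weight of $\cC(I,k)$ is
\[ d_r=q^D+q^{D-1}+\dots+q^{D-r+1}. \]
\end{co}
\begin{proof}
The size of the support of an $r$-dimensional subcode is the sum of the weights
of its words divided by $q^r-q^{r-1}$. So Main Result~\ref{main1} gives the lower
bound. Under the subgroup of type $A_{r-1}$ attached to the path, $f_0$ generates
a natural $r$-dimensional module. All its non-zero rational vectors are singular
words, so the bound is attained.
\qed\end{proof}

\end{document}
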